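\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Absolute continuity for periodic leaky waveguides]{Absolute continuity of the spectrum for periodic leaky wires, leaky surfaces and Robin boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators with a $\delta$-interaction carried by a periodic curve or surface. Their spectrum is expected to be absolutely continuous, but for a single curved guide this has been known only at the bottom of the spectrum and for strong coupling. We prove it at all energies and all coupling strengths, for periodic Lipschitz hypersurfaces in any dimension and for periodic curves in $\R^3$. The lattice of periods may have any rank, and no symmetry is required. The proof combines a single layer operator, an energy formula for the Rayleigh orders and an estimate at complex quasi-momentum. For the Robin Laplacian above a periodic Lipschitz boundary in dimension at least three, we reach the same conclusion by continuing the Dirichlet-to-Neumann operator around the cut-off values.
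\end{abstract}

\maketitle

\section{Introduction}

Leaky waveguides describe thin semiconductor wires and films which attract a particle but allow it to tunnel into the surrounding space. An account of these models is given in \cite{E08,EK15}. The Hamiltonian is formally
$$ H\ =\ -\Delta+a\,\delta_\Gamma\quad\mbox{in }L^2(\R^d), $$
where $\Gamma$ is a hypersurface, or a curve in $\R^3$, and $a$ is a real coupling function. If $\Gamma$ and $a$ are periodic, the guided modes are organized into dispersion curves. A flat dispersion curve would produce an eigenvalue of infinite multiplicity, and hence states which never travel along the guide. It is expected that this does not happen and that the whole spectrum is absolutely continuous.

The classical tool for such questions is the complex quasi-momentum of Thomas \cite{T73}. For a compact period cell, it was applied to systems of curves in the plane in \cite{BSS01}, and to systems of hypersurfaces, under smoothness and geometric hypotheses, in \cite{SS02,K13}. A single guide has an unbounded period cell. The quasi-periodic problems then have continuous spectrum, and their resolvents branch at the cut-off values. Filonov and Klopp \cite{FK04} overcame this for bounded potentials which decay rapidly away from the guide. Singular interactions were treated when their support is flat: see \cite{FS04,F06} for a half-space with a periodic Robin coefficient and \cite{EF07} for straight lines in $\R^3$. For a curved guide, the closest result is that of Bentosela, Duclos and Exner \cite{BDE03}. They proved absolute continuity at the bottom of the spectrum for a smooth periodic curve in $\R^2$ or $\R^3$, provided the attraction is strong enough. The general case is among the open problems of \cite{E08} and, to our knowledge, has remained open. A curve in $\R^3$ presents a particular difficulty. The interaction is not a form perturbation of $-\Delta$, so there is no Birman--Schwinger operator that could be made small.

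Guided modes also complicate scattering by diffraction gratings. Hu and Kirsch \cite{HK24} reduce that problem to a bounded set by means of a single layer operator and a Dirichlet-to-Neumann (DtN) operator, both constructed without the Green's function of the grating. They obtain the Fredholm property by comparison with the coercive single layer operator for an imaginary wave number, and they control the outgoing modes by an energy formula. Flat dispersion curves are excluded there by assumption, and the spectral type is not studied.

In this paper we solve the problem stated above. As in \cite{HK24}, an energy formula controls the outgoing modes, and our comparison with an imaginary wave number resembles theirs. Our results are the following.
\begin{itemize}
\item[(i)] \emph{Leaky surfaces.} The spectrum of $H$ is purely absolutely continuous if $\Gamma$ is a periodic system of Lipschitz hypersurfaces in $\R^d$, $d\geq2$, and $a$ is bounded and periodic (Theorem \ref{th:S}). The lattice may have any rank. For $d=2,3$, the surface measure can be replaced by any periodic measure obeying a growth bound of dimension $s>d-2$.
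\item[(ii)] \emph{Leaky wires.} The same holds for periodic systems of curves in $\R^3$ (Theorem \ref{th:W}). The main step is a quantitative comparison of two single layer operators, one with complex quasi-momentum $\alpha+i\tau e_1$ and one with imaginary wave number $i\tau$. The second has a coercivity constant of order $\ln\tau$. A cancellation shows that passing to the first costs only a bounded amount.
\item[(iii)] \emph{Robin boundaries.} The Robin Laplacian above any periodic Lipschitz boundary in $\R^d$, $d\geq3$, is purely absolutely continuous (Theorem \ref{th:R}). This includes the negative spectrum, where no wave radiates. The proof needs no estimate at large complex quasi-momentum.
\end{itemize}
Besides \cite{T73}, we borrow the following ideas. The passage from the absence of flat dispersion curves to absolute continuity follows \cite{FK04}. Spectral cluster bounds were used in Thomas' method in \cite{KF11}. Analytic continuation between propagating and evanescent waves appears in \cite{H15}. For $d\geq4$, result (i) relies on a restriction estimate of Du and Zhang \cite{DZ19}.

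Section \ref{s:model} defines the operators and gives a criterion for absolute continuity. In Section \ref{s:layer} we construct the single layer operator, derive the energy formula and prove invertibility at large complex quasi-momentum. Results (i) and (ii) are proved in Section \ref{s:main}, and (iii) in Section \ref{s:robin}.

\section{Periodic singular interactions: the model and a spectral criterion}\label{s:model}

\subsection{Notations}
Let $d\geq2$, $1\leq m\leq d$ and $N=d-m$. We write $x=(x',x'')\in\R^m\times\R^N$ and identify $\R^m$ with $\R^m\times\{0\}$. Let $\Lambda\subset\R^m$ be a lattice of rank $m$, with dual lattice
$$\Lambda^*=\{n\in\R^m:\ n\cdot\ell\in2\pi\Z\mbox{ for all }\ell\in\Lambda\}.$$
After a rotation we have $(2\pi/\nu)e_1\in\Lambda$ for some $\nu>0$, so that
\begin{equation}\label{n1}
n_1\in\nu\Z\quad\mbox{for all }n\in\Lambda^*.
\end{equation}
We put $\T=\R^d/\Lambda$ and $\Xi=\Lambda^*\times\R^N$, and denote by $d\xi$ the Plancherel measure on $\Xi$. The Floquet--Bloch transform
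$$u\ \mapsto\ \sum_{\ell\in\Lambda}u(x+\ell)\,e^{-i\alpha\cdot(x+\ell)}$$
decomposes a periodic self-adjoint operator $H$ into fibers $H(\alpha)$, $\alpha\in\R^m$, which act on periodic functions. The fiber of $-\Delta-z$ has the symbol
$$ p_{\alpha,z}(\xi):=(\xi+\alpha)^2-z=|\xi''|^2-k_n^2,\qquad k_n^2:=z-(n+\alpha)^2, $$
where $\xi=(n,\xi'')\in\Xi$. For complex vectors, squares are bilinear. The \emph{cut-off set} is
$$ \cC:=\{(\alpha,E)\in\R^m\times\R:\ |n+\alpha|^2=E\mbox{ for some }n\in\Lambda^*\}. $$
At a real point outside $\cC$, the order $n$ is \emph{propagating} if $k_n^2>0$ and \emph{evanescent} if $k_n^2<0$.

Let $\mu$ be a positive $\Lambda$-periodic measure on $\R^d$ such that $x''$ is bounded on its support and, for some $s\in(0,d]$,
\begin{equation}\label{frost}
\mu(B(x,r))\ \leq\ C r^s\quad\mbox{for all }x\in\R^d,\ 0<r\leq1.
\end{equation}
Then $\mu(B(x,r))\leq Cr^d$ for $r\geq1$. We set $\cH:=L^2(\T,\mu)$ and $\hat\varphi(\xi):=\int_\T e^{-i\xi\cdot x}\varphi\,d\mu$ for $\varphi\in\cH$. To a function $w$ on $\Xi$ we associate the operator $S[w]$ in $\cH$ given by
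$$ (S[w]\varphi,\psi)\ :=\ \int_\Xi w\,\hat\varphi\,\overline{\hat\psi}\,d\xi, $$
whenever this form is bounded. For $w$ defined on $\R^d$, let
\begin{align*}
\check w(x)&:=(2\pi)^{-d}\int_{\R^d}w(\xi)e^{i\xi\cdot x}d\xi,\\
M(w)&:=\sup_x\int_{\R^d}\bigl(|\check w(x-y)|+|\check w(y-x)|\bigr)\,d\mu(y).
\end{align*}

\begin{lemma}\label{l:schur}
\begin{itemize}
\item[(i)] Let $w$ be a Schwartz function, or a positive superposition of the Gaussians $e^{-t|\xi|^2}$ with $M(w)<\infty$. For $\alpha\in\R^m$,
$$ \bigl(S[w(\cdot+\alpha)]\varphi\bigr)(x)=\int_{\R^d}\check w(x-y)\,e^{i\alpha\cdot(y-x)}\varphi(y)\,d\mu(y), $$
and the norm of this operator is at most $M(w)$.
\item[(ii)] If $2\theta>d-s$ and $\kappa\geq1$, then $M\bigl((|\cdot|^2+\kappa^2)^{-\theta}\bigr)\leq C\kappa^{d-s-2\theta}$.
\item[(iii)] If $|w|\leq w_1$, then $\|S[w]\|\leq\|S[w_1]\|$. If $|w(\xi)|\leq C(1+|\xi|)^{-2\theta}$ with $2\theta>d-s$, then $S[w]$ is compact.
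\end{itemize}
\end{lemma}
\pf For Schwartz functions, (i) follows from Poisson's formula and Schur's test. It passes to superpositions by monotone convergence in $\xi$ and dominated convergence in $x$ and $y$. By \eqref{frost} we have $M(e^{-t|\cdot|^2})\leq C(t^{(s-d)/2}+1)$. Integration against $t^{\theta-1}e^{-t\kappa^2}dt$ gives (ii). The first claim of (iii) is the Cauchy--Schwarz inequality. For the second, note that $S[w1_{|\xi|<\kappa}]$ has a bounded kernel, so it is compact. The remainder has norm $O(\kappa^{d-s-2\theta})$ by (i) and (ii). \qed

\subsection{Leaky Surfaces And Leaky Wires}
We work under one of the following two assumptions.

\begin{assumption}[Surfaces]\label{aS}
We have $s>d-2$ if $d\in\{2,3\}$, and $s>d-1-\frac1{d-1}$ if $d\geq4$. A periodic Borel function $a$ with values $\pm1$ is given.
\end{assumption}

\begin{assumption}[Wires]\label{aW}
We have $d=3$, $s=1$, and $\mu(B(x,r))\geq cr$ for $x\in\operatorname{supp}\mu$ and $0<r\leq1$, with some $c>0$. A bounded real periodic function $b$ is given.
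\end{assumption}

A bounded coupling on a locally finite periodic union of Lipschitz hypersurfaces satisfies Assumption \ref{aS} with $s=d-1$. One absorbs the modulus of the coupling into $\mu$ and keeps its sign.

Let $R_\kappa:=(-\Delta+\kappa^2)^{-1}$, and let $\gamma$ be the trace onto the support of $\mu$. By Schur's test and Lemma \ref{l:schur} (ii) with $\theta=2$, the operator $J_\kappa:=\gamma R_\kappa$ is bounded from $L^2(\R^d)$ to $L^2(\R^d,\mu)$. In both cases the Hamiltonian will satisfy
\begin{equation}\label{krein}
(H+\kappa^2)^{-1}\ =\ R_\kappa+J_\kappa^*\,\Theta_\kappa^{-1}J_\kappa\quad\mbox{for all large }\kappa,
\end{equation}
with a self-adjoint operator $\Theta_\kappa$ in $L^2(\R^d,\mu)$.

Under Assumption \ref{aS}, the case $\theta=1$ gives $\|\gamma R_\kappa\gamma^*\|\leq C\kappa^{d-s-2}\to0$. Hence the form
$$\int_{\R^d}|\nabla u|^2dx+\int_{\R^d} a\,|\gamma u|^2d\mu,\qquad u\in H^1(\R^d),$$
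is closed and bounded below. It defines $H$, and \eqref{krein} holds with $\Theta_\kappa=-a-\gamma R_\kappa\gamma^*$; see \cite{BEKS94}.

Under Assumption \ref{aW}, the single layer operator must be renormalized. Let $G_\kappa(x)=e^{-\kappa|x|}/(4\pi|x|)$. For $\kappa\geq1$ the bounded function
$$ v_\kappa(x):=\int(G_1-G_\kappa)(x-y)\,d\mu(y)=\frac1{4\pi}\int_1^\kappa\!\!\int e^{-\lambda|x-y|}d\mu(y)\,d\lambda $$
satisfies
\begin{equation}\label{vlog}
v_\kappa(x)\ \geq\ \frac1{4\pi e}\int_1^\kappa\mu(B(x,1/\lambda))\,d\lambda\ \geq\ c_0\ln\kappa,\qquad x\in\operatorname{supp}\mu,
\end{equation}
with $c_0>0$. Let $\Theta_\kappa$ be the operator of the form
$$ \frac12\iint G_\kappa(x-y)\,|\varphi(x)-\varphi(y)|^2d\mu(y)\,d\mu(x)+\int(b+v_\kappa)|\varphi|^2d\mu $$
on its maximal domain. This form is closed by Fatou's lemma. Its domain contains the compactly supported Lipschitz functions, and it is positive definite for large $\kappa$. Expanding the square gives $\Theta_\kappa-\Theta_K=-\gamma(R_\kappa-R_K)\gamma^*$. Since the support of $\mu$ is a Lebesgue null set, Kre\u{\i}n's formula \cite{P01} shows that the right hand side of \eqref{krein} is the resolvent of a self-adjoint operator independent of $\kappa$. This operator is $H$.

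\begin{remark}\label{r:wire}
Let $\mu$ be the arc length on an embedded periodic $C^2$-curve $\Gamma$, or on a periodic system of disjoint such curves with compact quotient. Then
$$ v(x):=-\lim_{\varepsilon\to0}\Bigl[\int_{|x-y|>\varepsilon}G_1(x-y)\,d\mu(y)+\frac{\ln2\varepsilon}{2\pi}\Bigr] $$
exists and is bounded on $\Gamma$. The choice $b=a+v$ gives the usual leaky wire with coupling $a$, as in \cite{EK02,BDE03}. Its boundary condition reads $u=-\frac{\varphi}{2\pi}\ln r+a\varphi+o(1)$ as $r=\operatorname{dist}(x,\Gamma)\to0$.
\end{remark}

\subsection{A Criterion For Absolute Continuity}
The next lemma is a version of an argument in \cite{FK04}.

\begin{lemma}\label{l:crit}
Let $H$ be a periodic self-adjoint operator. Suppose that a closed set $Z$ with $\cC\subset Z\subset\R^m\times\R$ has the following properties.
\begin{itemize}
\item[(a)] For almost every $\alpha$, the spectrum of $H(\alpha)$ is purely absolutely continuous in $\{E:(\alpha,E)\notin Z\}$.
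\item[(b)] Near each point outside $\cC$, the set $Z$ is the zero set of a real-analytic function.
\item[(c)] For every $E\in\R$, the set $\{\alpha:(\alpha,E)\in Z\}$ has measure zero.
\end{itemize}
Then the spectrum of $H$ is purely absolutely continuous.
\end{lemma}
\pf The set $Z$ is a countable union of zero sets of locally defined real-valued analytic functions $D$, among them $|n+\alpha|^2-E$. By (c), $D(\cdot,E)$ has finite order of vanishing at each zero. So at each zero there are a multi-index $j$ and an index $i$ with $\partial_\alpha^jD=0$ and $\partial_{\alpha_i}\partial_\alpha^jD\neq0$. By the implicit function theorem, $Z$ is covered by countably many $C^1$-graphs $\alpha_i=g(\tilde\alpha,E)$, where $\tilde\alpha$ collects the other components of $\alpha$.

Let $\cN\subset\R$ be a Borel null set. Each $C^1$-map $(\tilde\alpha,E)\mapsto(\tilde\alpha,g(\tilde\alpha,E))$ sends the null set $\{E\in\cN\}$ to a null set in $\R^m$. Hence, for almost every $\alpha$, no point $(\alpha,E)$ with $E\in\cN$ lies in $Z$. By (a), the spectral projection of $H(\alpha)$ for $\cN$ vanishes for almost every $\alpha$. Therefore so does that of $H$. \qed

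\section{Construction of the single layer operator}\label{s:layer}

Throughout this section, Assumption \ref{aS} or Assumption \ref{aW} holds.

\subsection{The Quasi-Periodic Operator}
For surfaces we put $\Theta_*:=-a-S[1/p_{0,-1}]$. For wires we introduce the forms
\begin{align*}
Q_{\alpha,\kappa}[\varphi]:={}&\frac12\int_\T\int_{\R^3}G_\kappa(x-y)\bigl|\varphi(x)-e^{i\alpha\cdot(y-x)}\varphi(y)\bigr|^2d\mu(y)\,d\mu(x)\\
&+\int_\T(b+v_\kappa)|\varphi|^2d\mu,\qquad\alpha\in\R^m,\ \kappa\geq1,
\end{align*}
and let $\Theta_*$ be the self-adjoint operator of $Q_{0,1}$ in $\cH$. In both cases we define
\begin{equation}\label{Theta}
\Theta(\alpha,z)\ :=\ \Theta_*-S\Bigl[\frac1{p_{\alpha,z}}-\frac1{p_{0,-1}}\Bigr]
\end{equation}
on the open set of all $(\alpha,z)\in\C^m\times\C$ for which $p_{\alpha,z}$ has no zero in $\Xi$. We regard $\Theta(\alpha,z)$ as a bounded operator from the domain of $\Theta_*$, with the graph norm, to $\cH$.

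\begin{lemma}\label{l:fred}
The family \eqref{Theta} is holomorphic and consists of Fredholm operators of index zero. For real $\alpha$ and $\kappa\geq1$, the operator $\Theta(\alpha,-\kappa^2)$ is the fiber of $\Theta_\kappa$. For wires,
\begin{equation}\label{coerc}
\Theta(\alpha,-\kappa^2)\ \geq\ c_0\ln\kappa-\|b\|_\infty.
\end{equation}
\end{lemma}
\pf The symbol in \eqref{Theta} is holomorphic in $(\alpha,z)$ and is $O((1+|\xi|)^{-3})$, locally uniformly. Since $3>d-s$, Lemma \ref{l:schur} shows that $\Theta(\alpha,z)-\Theta_*$ is compact and holomorphic. For surfaces, $\Theta_*+a$ is compact and $\Theta(\alpha,z)=-a-S[1/p_{\alpha,z}]$. So all claims follow from Lemma \ref{l:schur}.

For wires, Parseval's identity shows that the fiber of $\Theta_\kappa$ has the form $Q_{\alpha,\kappa}$. Let $K\geq\kappa$. Expanding the square and using Lemma \ref{l:schur} (i), we obtain
$$ Q_{\alpha,\kappa}-Q_{\alpha,K}=-S[1/p_{\alpha,-\kappa^2}-1/p_{\alpha,-K^2}]. $$
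The difference $Q_{\alpha,K}-Q_{0,K}$ has the kernel $G_K(x-y)(1-e^{i\alpha\cdot(y-x)})$. This kernel is $O(e^{-K|x-y|})$, so the difference has norm $O(1/K)$. The operator $S[1/p_{\alpha,-K^2}-1/p_{0,-K^2}]$ also has norm $O(1/K)$, because its symbol is $O((|\xi|^2+K^2)^{-3/2})$. Combining these facts and letting $K\to\infty$ yields
$$ Q_{\alpha,\kappa}=Q_{0,1}-S[1/p_{\alpha,-\kappa^2}-1/p_{0,-1}]. $$
This identifies the fiber, and \eqref{coerc} follows from \eqref{vlog}. Finally, $\Theta_*$ is a compact perturbation of operators with arbitrarily large lower bounds. Its essential spectrum is therefore empty, and it is Fredholm of index zero. \qed

\subsection{Radiation Conditions And An Energy Formula}
Fix a real point $(\alpha^0,E^0)\notin\cC$. Let $P$ be the finite set of its propagating orders if $N\geq1$, and let $P=\emptyset$ if $N=0$. Each $n\in P$ may be taken outgoing or incoming. We record this choice by a sign $\sigma_n$.

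\begin{lemma}\label{l:energy}
For every $\sigma\in\{\pm1\}^P$ there is a holomorphic family $\Theta^\sigma(\alpha,z)$ of Fredholm operators of index zero, defined in a complex neighborhood of $(\alpha^0,E^0)$, such that
$$ \Theta^\sigma(\alpha,z)=\Theta(\alpha,z)\quad\mbox{if }\sigma_n\Im k_n^2>0\mbox{ for all }n\in P. $$
Let $\Theta^+$ correspond to $\sigma_n=1$ for all $n$. At real points $(\alpha,E)$ of this neighborhood,
\begin{equation}\label{incl}
\ker\Theta^+(\alpha,E)\ \subset\ \ker\Theta^\sigma(\alpha,E)\quad\mbox{for every }\sigma.
\end{equation}
\end{lemma}
\pf Take $T>|E^0|^{1/2}+1$. For $(\alpha,z)$ near $(\alpha^0,E^0)$, we have $|p_{\alpha,z}(\xi)|\geq c(1+|\xi|^2)$ outside the set $\{n\in P,\ |\xi''|<T\}$. Thus only the contribution of $1/p_{\alpha,z}$ on this set has to be continued. In polar coordinates it equals
$$ \sum_{n\in P}\int_0^T\frac{F_n(t)}{t^2-k_n^2}\,dt, $$
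where $F_n(t)$ is a positive multiple of the operator with kernel
$$ t^{N-1}e^{in\cdot(x'-y')}\int_{S^{N-1}}e^{it\omega\cdot(x''-y'')}d\omega. $$
Since $x''$ is bounded on the support of $\mu$, the function $F_n$ is entire with values in the Hilbert--Schmidt operators. Moreover $F_n(t)\geq0$ for $t>0$. We define $\Theta^\sigma$ by letting the path pass below the point $k_n$ near the positive axis if $\sigma_n=1$, and above it if $\sigma_n=-1$.

At real points this gives
$$ \Theta^\sigma\ =\ \Theta^{pv}-i\pi\sum_{n\in P}\sigma_n\,\frac{F_n(k_n)}{2k_n}, $$
where $\Theta^{pv}$ is self-adjoint and does not depend on $\sigma$. In particular, we have the energy formula
$$ \Im(\Theta^+\varphi,\varphi)\ =\ -\pi\sum_{n\in P}\frac{(F_n(k_n)\varphi,\varphi)}{2k_n}. $$
If $\Theta^+\varphi=0$, every term of this sum vanishes. Then $F_n(k_n)\varphi=0$ for all $n\in P$, and hence $\Theta^\sigma\varphi=0$. \qed

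\subsection{Invertibility At Complex Quasi-Momentum}
We begin with an oscillatory integral. For $x\in\R^3$ we write $x_\perp=(x_2,x_3)$ and $r=|x_\perp|$. In this subsection $J_0$ denotes the Bessel function.

\begin{lemma}\label{l:bessel}
Let $g$ be smooth with support in $[-2,2]^2$, let $0<R\leq t/4$, and put
$$ I(x):=\iint g(u,v)\,e^{iRvx_1}J_0\bigl((t+Ru)r\bigr)\,du\,dv. $$
Then, with $C$ depending only on $g$,
\begin{equation}\label{b1}
|I(x)|\ \leq\ C(1+tr)^{-1/2}(1+R|x|)^{-4}.
\end{equation}
If $g$ is odd in $u$, we also have
\begin{equation}\label{b2}
|I(x)|\ \leq\ C(R/t)^{1/2}(1+R|x|)^{-4}.
\end{equation}
\end{lemma}
\pf The function $g_1(u):=\int g(u,v)e^{iRvx_1}dv$ and its derivatives are $O((1+R|x_1|)^{-4})$. On its support, $t/2\leq t+Ru\leq3t/2$.

Let $Rr\geq1$. For $y\geq1$ write $J_0(y)=\sum_\pm e^{\pm iy}A_\pm(y)$, where $|A_\pm^{(j)}(y)|\leq C_jy^{-1/2-j}$. All $u$-derivatives of $A_\pm((t+Ru)r)$ are then $O((tr)^{-1/2})$. Four integrations by parts give
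$$|I(x)|\leq C(tr)^{-1/2}(Rr)^{-4}(1+R|x_1|)^{-4}.$$
This implies both claims, since $(tr)^{-1/2}\leq(R/t)^{1/2}$.

Let $Rr\leq1$. Then \eqref{b1} follows from $|J_0(y)|\leq C(1+y)^{-1/2}$. If $g$ is odd in $u$, then $\int g_1\,du=0$, so we may subtract $J_0(tr)$ under the integral. As $|J_0'(y)|\leq Cy^{-1/2}$, we have
$$ \bigl|J_0((t+Ru)r)-J_0(tr)\bigr|\ \leq\ CR\,r^{1/2}t^{-1/2}\ \leq\ C(R/t)^{1/2}. $$
This gives \eqref{b2}. \qed

\begin{theorem}\label{th:inv}
Let $E\in\R$, and let $\alpha\in\R^m$ satisfy $\alpha_1\in\nu(\Z+\frac12)$. Then $\Theta(\alpha+i\tau e_1,E)$ is invertible for all sufficiently large $\tau$.
\end{theorem}
\pf Constants below may depend on $\alpha$ and $E$, but not on $\tau$. We write $\zeta=\xi+\alpha$ and regard all symbols as functions of $\zeta$. By \eqref{n1},
\begin{equation}\label{p}
p:=p_{\alpha+i\tau e_1,E}=|\zeta|^2-\tau^2-E+2i\tau\zeta_1,\qquad|\zeta_1|\geq\nu/2.
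\end{equation}

\smallskip\noindent
(a) \emph{Decomposition of the symbol for $d=3$.} Put
$$ t:=\sqrt{\tau^2+E},\qquad\rho:=|\zeta_\perp|-t,\qquad q:=\rho+i\zeta_1. $$
Then $|q|\geq\nu/2$ and $\tau-t=O(1/\tau)$. Therefore
$$ p\ =\ q\,(2t+\bar q)+O(|q|/\tau),\qquad|2t+\bar q|^2\geq|\zeta|^2+t^2. $$
For large $\tau$ it follows that $|p|\geq\frac12|q|\,|2t+\bar q|$. In particular,
\begin{equation}\label{far}
|p|\ \geq\ c\,(|\zeta|^2+\tau^2)\quad\mbox{if }|q|\geq t/8.
\end{equation}
If $|q|\leq t/2$, then $2|\zeta_\perp|q-p=O(|q|^2)$, and hence
\begin{equation}\label{near}
\frac1p\ =\ \frac1{2|\zeta_\perp|\,q}+O(\tau^{-2}).
\end{equation}

Choose a smooth real radial function $\chi$ on $\C$ with $\chi=1$ for $|q|\leq1$ and $\chi=0$ for $|q|\geq2$. Let $\psi(q)=\chi(q)-\chi(2q)$. Fix a power of two $R_0\leq\nu/2$, and let $R_1$ be the largest power of two not exceeding $t/4$. For the powers of two $R\in[R_0,R_1]$ we define
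$$ w_R(\zeta)\ :=\ \frac{\psi(q/R)}{2|\zeta_\perp|\,q}\ \in\ C_0^\infty(\R^3). $$
For $|q|\geq\nu/2$ we have $\sum_R\psi(q/R)=\chi(q/R_1)$. This equals one for $|q|\leq t/8$ and zero for $|q|\geq t/2$. So \eqref{far} and \eqref{near} give
\begin{equation}\label{dec1}
\Bigl|\frac1p-\sum_Rw_R\Bigr|\ \leq\ \frac C{|\zeta|^2+\tau^2}.
\end{equation}
For $|\zeta|\geq4\tau$ all $w_R$ vanish and $\Re(1/p)\leq(|\zeta|^2-t^2)^{-1}$. Using \eqref{dec1} for $|\zeta|\leq4\tau$, we obtain
\begin{equation}\label{dec2}
\Re\frac1p-\frac1{|\zeta|^2+\tau^2}\ \leq\ \sum_R\Re w_R+\frac{C\tau^2}{(|\zeta|^2+\tau^2)^2}.
\end{equation}

Polar coordinates in $\zeta_\perp$ and the substitution $q=R(u+iv)$ show that $\check w_R=R\,I$. Here $I$ is the integral of Lemma \ref{l:bessel} with
$$ g(u,v)=\frac{\psi(u+iv)}{8\pi^2\,(u+iv)}. $$
The kernel of $\Re w_R$ is obtained by replacing $g$ with $\Re g$, which is odd in $u$. We also note that \eqref{frost} implies
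\begin{equation}\label{mass}
\int(1+R|x-y|)^{-4}d\mu(y)\ \leq\ CR^{-s}\quad\mbox{for }R\geq R_0.
\end{equation}

\smallskip\noindent
(b) \emph{Wires.} Here $s=1$. By \eqref{b2} and \eqref{mass},
$$ \sum_RM(\Re w_R)\ \leq\ C\sum_R(R/t)^{1/2}\ \leq\ C. $$
By Lemma \ref{l:schur} (ii), the last term of \eqref{dec2} also defines an operator of bounded norm. We now compare with the imaginary wave number $i\tau$:
$$ \Theta(\alpha+i\tau e_1,E)\ =\ \Theta(\alpha,-\tau^2)-S\Bigl[\frac1p-\frac1{|\zeta|^2+\tau^2}\Bigr]. $$
From \eqref{coerc} and \eqref{dec2} we conclude that
$$ \Re\bigl(\Theta(\alpha+i\tau e_1,E)\varphi,\varphi\bigr)\ \geq\ (c_0\ln\tau-C)\,\|\varphi\|^2. $$
For large $\tau$ the operator is injective, and thus invertible by Lemma \ref{l:fred}.

\smallskip\noindent
(c) \emph{Surfaces, $d=3$.} For surfaces the operator equals $-a-S[1/p]$ with $a=\pm1$. It therefore suffices to show that $\|S[1/p]\|\to0$. The remainder in \eqref{dec1} contributes $O(\tau^{1-s})$, where now $s>1$.

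To estimate $M(w_R)$ we use \eqref{b1} and put $\delta=(Rt)^{-1/2}$. By \eqref{mass}, the region $|(x-y)_\perp|>\delta$ contributes at most $CR^{1-s}(R/t)^{1/4}$. The remaining tube is covered by the balls $B(x+j\delta e_1,2\delta)$, $j\in\Z$. Since $R\delta\leq1$, it contributes at most
$$ CR\,\delta^s\sum_{j\in\Z}(1+R\delta|j|)^{-4}\ \leq\ C\delta^{s-1}. $$
Hence $M(w_R)\leq C\tau^{-\min\{1/4,\,(s-1)/2\}}$, uniformly in $R$. There are $O(\ln\tau)$ values of $R$, and the claim follows.

\smallskip\noindent
(d) \emph{Surfaces, $d\neq3$.} Let $\mu_0$ be the restriction of $\mu$ to a period cell, so that $\mu_0$ has compact support. The Euclidean Fourier transform of $\varphi\mu_0$ extends $\hat\varphi$ to $\R^d$. We claim that, for some $\delta\in(0,1)$,
\begin{equation}\label{restr}
\int_{S^{d-1}}|\hat\varphi(\lambda\omega)|^2d\omega\ \leq\ C(1+\lambda)^{2-d-\delta}\|\varphi\|^2,\qquad\lambda>0.
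\end{equation}
For $d=2$, the form on the left has the kernel $2\pi J_0(\lambda|x-y|)$. So \eqref{restr} follows from Schur's test and \eqref{frost}.

For $d\geq4$ we use the fractal $L^2$ restriction estimate of Du and Zhang \cite[Section 2]{DZ19}, for the sphere and in its dual form: \emph{if $\mu_0$ has compact support and $\mu_0(B(x,r))\leq Cr^s$ for all $x$ and $r$, then for every $\varepsilon>0$ and $\lambda\geq1$,}
$$ \int_{S^{d-1}}\bigl|\widehat{\varphi\mu_0}(\lambda\omega)\bigr|^2d\omega\ \leq\ C_\varepsilon\,\lambda^{-s(d-1)/d+\varepsilon}\,\|\varphi\|^2_{L^2(\mu_0)}. $$
Assumption \ref{aS} says precisely that $s(d-1)/d>d-2$. Hence \eqref{restr} holds.

Since $\mu_0$ has compact support, $\hat\varphi=\hat\varphi*\varrho$ for a fixed Schwartz function $\varrho$. Thus $|\hat\varphi|^2\leq C|\hat\varphi|^2*|\varrho|$. We integrate this over the shell $\Xi_l:=\{\xi\in\Xi:l\leq|\xi+\alpha|<l+1\}$ and apply \eqref{restr}:
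$$ \int_{\Xi_l}|\hat\varphi|^2d\xi\ \leq\ C\|\varphi\|^2\int_0^\infty\frac{(1+\lambda)^{1-\delta}}{(1+|\lambda-l|)^3}\,d\lambda\ \leq\ C(1+l)^{1-\delta}\|\varphi\|^2. $$
By \eqref{p} we have $|p|\geq c\,(||\zeta|^2-\tau^2|+\tau)$ for large $\tau$. Therefore $|p|\geq c\tau(1+|l-\tau|)$ on $\Xi_l$, and $|p|\geq c(|\zeta|^2+\tau^2)$ for $|\zeta|\geq2\tau$. Lemma \ref{l:schur} now gives
$$ \|S[1/p]\|\ \leq\ C\tau^{d-s-2}+C\sum_{0\leq l\leq2\tau}\frac{(1+l)^{1-\delta}}{\tau(1+|l-\tau|)}\ \leq\ C\tau^{d-s-2}+C\tau^{-\delta}\ln\tau. $$
This tends to zero, and the proof is complete. \qed

\section{Absolute continuity for leaky surfaces and wires}\label{s:main}

\begin{theorem}[Leaky surfaces]\label{th:S}
Under Assumption \ref{aS}, the spectrum of $H$ is purely absolutely continuous. In particular, this holds for a bounded real periodic coupling on a periodic system of Lipschitz hypersurfaces on which $x''$ is bounded, for all $d\geq2$ and $1\leq m\leq d$.
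\end{theorem}

\begin{theorem}[Leaky wires]\label{th:W}
Under Assumption \ref{aW}, the spectrum of $H$ is purely absolutely continuous. In particular, this holds for a bounded real periodic coupling on any embedded periodic $C^2$-curve in $\R^3$, and on the periodic systems of curves in Remark \ref{r:wire}.
\end{theorem}

\noindent\textbf{Proof of Theorems \ref{th:S} and \ref{th:W}.} Define the closed set
$$ Z\ :=\ \cC\cup\{(\alpha,E)\notin\cC:\ \Theta^+(\alpha,E)\mbox{ is not invertible}\}. $$
We verify the three conditions of Lemma \ref{l:crit}.

\smallskip\noindent
(a) For real $\alpha$, define $J(\alpha,z):L^2(\T)\to\cH$ by
$$(J(\alpha,z)f,\varphi)=\int_\Xi p_{\alpha,z}^{-1}\,\hat f\,\overline{\hat\varphi}\,d\xi.$$
By \eqref{krein} and Lemma \ref{l:fred}, for almost every $\alpha$ we have
\begin{equation}\label{res}
\bigl((H(\alpha)-z)^{-1}f,f\bigr)=\int_\Xi\frac{|\hat f|^2}{p_{\alpha,z}}\,d\xi+\bigl(\Theta(\alpha,z)^{-1}J(\alpha,z)f,\ J(\alpha,\bar z)f\bigr)
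\end{equation}
for all large negative $z$. By the analytic Fredholm theorem, $\Theta(\alpha,\cdot)^{-1}$ is meromorphic in $\C\setminus[0,\infty)$. So \eqref{res} persists for $\Im z>0$, away from the poles.

Let $f$ have compact support, and let $(\alpha,E)\notin Z$. Then $\hat f$ is entire in $\xi''$. The deformation of paths in Lemma \ref{l:energy} shows that the integral in \eqref{res}, $J(\alpha,z)f$ and $J(\alpha,\bar z)f$ remain bounded for $z$ near $E$ with $\Im z>0$. For such $z$ we have $\Theta(\alpha,z)=\Theta^+(\alpha,z)$, and the inverse is bounded because $(\alpha,E)\notin Z$. Hence \eqref{res} is bounded there. By Stone's formula, the spectral measure of $f$ is absolutely continuous near $E$. Compactly supported functions are dense, so (a) holds.

\smallskip\noindent
(b) The family $\Theta^+$ is holomorphic and Fredholm of index zero. Locally, it therefore fails to be invertible exactly where a holomorphic determinant of finite size vanishes. The squared modulus of this determinant is real-analytic at real points.

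\smallskip\noindent
(c) Fix real $E$ and $\alpha_2,\dots,\alpha_m$, and write $\alpha(\lambda)=(\lambda,\alpha_2,\dots,\alpha_m)$. For $j\in\Z$ consider the half-strip
$$ \Pi=\{\lambda\in\C:\ j\nu<\Re\lambda<(j+1)\nu,\ \Im\lambda>0\}. $$
For $\lambda\in\Pi$, \eqref{n1} gives
$$ \Im p_{\alpha(\lambda),E}(\xi)\ =\ -\Im k_n^2\ =\ 2\,(n_1+\Re\lambda)\Im\lambda\ \neq\ 0. $$
Thus $\Theta(\alpha(\lambda),E)$ is holomorphic in $\Pi$. By Theorem \ref{th:inv} and the analytic Fredholm theorem, it is invertible outside a discrete subset of $\Pi$.

Let $\lambda_0\in(j\nu,(j+1)\nu)$ with $(\alpha(\lambda_0),E)\notin\cC$. This excludes only finitely many $\lambda_0$. Choose $\sigma_n=-\operatorname{sgn}(n_1+\lambda_0)$. By Lemma \ref{l:energy}, the family $\Theta^\sigma(\alpha(\lambda),E)$ is holomorphic in a disc around $\lambda_0$ and agrees with $\Theta(\alpha(\lambda),E)$ in the upper half of the disc. It is therefore invertible outside a discrete subset of the disc. By \eqref{incl}, the operator $\Theta^+(\alpha(\lambda),E)$ is injective, and hence invertible, at all real points of the disc outside this subset.

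We have shown that $(\alpha(\lambda),E)\in Z$ for at most countably many real $\lambda$. Fubini's theorem gives (c). \qed

\section{Periodic domains with Robin boundary conditions}\label{s:robin}

A curved boundary cannot be treated as a small perturbation in the manner of Theorem \ref{th:inv}. We use the DtN operator instead, and reverse the signs of evanescent orders.

Let $d\geq3$ and $m=d-1$. Let $\Omega\subset\R^d$ be a connected $\Lambda$-periodic Lipschitz domain with
$$ \{x_d>-h_0\}\ \subset\ \Omega\ \subset\ \{x_d>-h_1\},\qquad0<h_0<h_1. $$
The boundary need not be a graph and need not be connected. Given a real periodic $a\in L^\infty(\partial\Omega)$, let $H_\Omega$ be the operator of the form $\int_\Omega|\nabla u|^2dx+\int_{\partial\Omega}a|u|^2ds$ on $H^1(\Omega)$.

\begin{theorem}[Robin boundaries]\label{th:R}
The spectrum of $H_\Omega$ is purely absolutely continuous.
\end{theorem}

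Put $W=(\Omega\cap\{x_d<0\})/\Lambda$. For $u\in H^1(W)$, let $u_n$, $n\in\Lambda^*$, be the normalized Fourier coefficients of its trace on $\{x_d=0\}$. Let $\beta=(\beta_n)$ satisfy $\beta_n^2=k_n^2$, with $\Im\beta_n>0$ for all but finitely many $n$. The Rayleigh expansion with exponents $\beta_n$ leads to the form
\begin{align*}
A_\beta(u,v):={}&\int_W\bigl[(\nabla u+i\alpha u)\cdot(\nabla\bar v-i\alpha\bar v)-zu\bar v\bigr]dx\\
&+\int_{\partial\Omega/\Lambda}a\,u\bar v\,ds-i\sum_{n\in\Lambda^*}\beta_nu_n\overline{v_n}
\end{align*}
on $H^1(W)$. Since $\beta_n=i|n|+O(1)$, this form is coercive up to a compact term. It thus defines a Fredholm operator of index zero.

At a real point $(\alpha,E)\notin\cC$, the outgoing choice is $\beta_n>0$ for propagating orders and $\Im\beta_n>0$ for evanescent orders. We denote the corresponding form by $A^+(\alpha,E)$. It extends holomorphically to a complex neighborhood of the point.

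\begin{lemma}\label{l:flip}
Let $(\alpha,E)\notin\cC$ be real. Then $A^+(\alpha,E)$ can be made invertible by reversing the signs of finitely many evanescent exponents $\beta_n$.
\end{lemma}
\pf Let $\beta$ arise from the outgoing choice by finitely many such reversals, and let $0\neq u\in\ker A_\beta$. With $P$ the set of propagating orders, $A_\beta$ is the sum of a Hermitian form and $-i\sum_{n\in P}\beta_nu_n\overline{v_n}$. The energy formula
$$ 0=\Im A_\beta(u,u)=-\sum_{n\in P}\beta_n|u_n|^2 $$
gives $u_n=0$ for $n\in P$. Consequently $A_\beta(v,u)=0$ for all $v$.

Suppose that all $u_n$ vanished. Then the extension of $u$ by zero would solve $(\nabla+i\alpha)^2u+Eu=0$ in the connected set $\Omega$, and analyticity would force $u=0$. Hence $u_n\neq0$ for some evanescent order $n$. Let $\beta'$ be obtained from $\beta$ by reversing this $\beta_n$. If $v\in\ker A_{\beta'}$, then
$$ 0\ =\ A_{\beta'}(v,u)\ =\ A_\beta(v,u)+2i\beta_nv_n\overline{u_n}\ =\ 2i\beta_nv_n\overline{u_n}. $$
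So $v_n=0$, and therefore $v\in\ker A_\beta$. Thus $\ker A_{\beta'}$ is a subspace of $\ker A_\beta$ which does not contain $u$. After finitely many steps the kernel is trivial. \qed

\medskip\noindent
\textbf{Proof of Theorem \ref{th:R}.} Let $Z$ be the union of $\cC$ and the set of real points at which $A^+$ is not invertible. Elements of $\ker A^+$ correspond to solutions in $\Omega$ with an outgoing Rayleigh expansion. Hence $Z$ does not change if the artificial boundary $\{x_d=0\}$ is raised.

Given $f\in L^2(\Omega/\Lambda)$ of compact support, we place this boundary above the support of $f$. For $z$ near $E$ with $\Im z>0$, the restriction of $(H_\Omega(\alpha)-z)^{-1}f$ to $W$ is then $A^+(\alpha,z)^{-1}f$. Conditions (a) and (b) of Lemma \ref{l:crit} follow as in Section \ref{s:main}.

Suppose that (c) fails for some $E$. By (b), there is a ball $B\subset\R^m$, free of cut-off values, on which $A^+(\cdot,E)$ is nowhere invertible. Fix a unit vector $e\in\R^m$ with $e\cdot n\neq0$ for all $n\in\Lambda^*\setminus\{0\}$. For $\alpha^0\in B$ consider the quadratic polynomials
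$$ k_n^2(\lambda)\ =\ E-(n+\alpha^0+\lambda e)^2,\qquad\lambda\in\C. $$
On a bounded set of $\lambda$ we have $\Re k_n^2<0$ for all but finitely many $n$. So the zeros of these polynomials form a closed discrete set, which does not contain $0$.

We claim that for almost every $\alpha^0$ the zeros are simple and no two of the polynomials have a common zero. A double zero occurs only if the component of $n+\alpha^0$ orthogonal to $e$ has squared length $E$. As $m\geq2$, this excludes a null set of $\alpha^0$. For $n\neq n'$, the difference $k_n^2-k_{n'}^2$ is a non-constant affine function of $\lambda$ with real coefficients, so a common zero must be real. The line $\alpha^0+\R e$ then meets the intersection of two distinct spheres, which has dimension at most $m-2$. This also excludes a null set, and the claim is proved. We fix such an $\alpha^0\in B$.

For each $n$, choose a loop based at $0$ which avoids all the zeros, winds once around one zero of $k_n^2$, and has winding number zero around every other zero. Continuation along this loop reverses $\beta_n$ and restores all other exponents. Near the loop, all but finitely many exponents are given by the principal branch $i\sqrt{-k_n^2}$. Hence the forms $A_\beta$ continue as a holomorphic Fredholm family.

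By Lemma \ref{l:flip}, a finite succession of such loops carries the germ of $A^+(\alpha^0+\lambda e,E)$ at $\lambda=0$ to a germ which is invertible at $\lambda=0$. We apply the analytic Fredholm theorem along a chain of overlapping discs covering this path. It shows that $A^+(\alpha^0+\lambda e,E)$ is invertible for all small $\lambda\neq0$. For real $\lambda$ this contradicts the choice of $B$. Thus (c) holds, and Lemma \ref{l:crit} completes the proof. \qed

\begin{remark}
In contrast to \cite{BDE03}, Theorems \ref{th:S} and \ref{th:W} restrict neither the energy nor the strength of the coupling. In contrast to \cite{FS04,F06,EF07}, none of our three theorems requires a flat support or boundary. Three related cases are not treated here: measures with $d-2<s\leq d-1-\frac1{d-1}$ in dimensions $d\geq4$, the Robin problem for $d=2$, and $\delta'$-interactions. In the last case the two half-spaces share their cut-off values, so one loop reverses two exponents at once and Lemma \ref{l:flip} does not suffice.
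\end{remark}

\begin{thebibliography}{99}

\bibitem{BDE03} F. Bentosela, P. Duclos and P. Exner, Absolute continuity in periodic thin tubes and strongly coupled leaky wires, Lett. Math. Phys. 65 (2003), 75--82.

\bibitem{BSS01} M. Sh. Birman, T. A. Suslina and R. G. Shterenberg, Absolute continuity of the two-dimensional Schr\"odinger operator with delta potential concentrated on a periodic system of curves, St. Petersburg Math. J. 12 (2001), 983--1012.

\bibitem{BEKS94} J. F. Brasche, P. Exner, Yu. A. Kuperin and P. \v{S}eba, Schr\"odinger operators with singular interactions, J. Math. Anal. Appl. 184 (1994), 112--139.

\bibitem{DZ19} X. Du and R. Zhang, Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions, Ann. of Math. 189 (2019), 837--861.

\bibitem{E08} P. Exner, Leaky quantum graphs: a review, in: Analysis on Graphs and its Applications, Proc. Sympos. Pure Math. 77, Amer. Math. Soc., 2008, 523--564.

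\bibitem{EF07} P. Exner and R. L. Frank, Absolute continuity of the spectrum for periodically modulated leaky wires in $\R^3$, Ann. Henri Poincar\'e 8 (2007), 241--263.

\bibitem{EK02} P. Exner and S. Kondej, Curvature-induced bound states for a $\delta$ interaction supported by a curve in $\R^3$, Ann. Henri Poincar\'e 3 (2002), 967--981.

\bibitem{EK15} P. Exner and H. Kova\v{r}\'{\i}k, Quantum Waveguides, Springer, 2015.

\bibitem{FK04} N. Filonov and F. Klopp, Absolute continuity of the spectrum of a Schr\"odinger operator with a potential which is periodic in some directions and decays in others, Doc. Math. 9 (2004), 107--121; erratum, 135--136.

\bibitem{F06} R. L. Frank, On the Laplacian in the halfspace with a periodic boundary condition, Ark. Mat. 44 (2006), 277--298.

\bibitem{FS04} R. L. Frank and R. G. Shterenberg, On the scattering theory of the Laplacian with a periodic boundary condition. II. Additional channels of scattering, Doc. Math. 9 (2004), 57--77.

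\bibitem{H15} C. Hazard, On the absence of trapped modes in locally perturbed open waveguides, IMA J. Appl. Math. 80 (2015), 1049--1062.

\bibitem{HK24} G. Hu and A. Kirsch, Time-harmonic scattering by locally perturbed periodic structures with Dirichlet and Neumann boundary conditions, arXiv:2402.11230.

\bibitem{K13} I. Kachkovskii, Stein--Tomas theorem for a torus and the periodic Schr\"odinger operator with singular potential, St. Petersburg Math. J. 24 (2013), 939--948.

\bibitem{KF11} I. Kachkovskii and N. Filonov, Absolute continuity of the spectrum of the periodic Schr\"odinger operator in a layer and in a smooth cylinder, J. Math. Sci. 178 (2011), 274--281.

\bibitem{P01} A. Posilicano, A Kre\u{\i}n-like formula for singular perturbations of self-adjoint operators and applications, J. Funct. Anal. 183 (2001), 109--147.

\bibitem{SS02} T. A. Suslina and R. G. Shterenberg, Absolute continuity of the spectrum of the Schr\"odinger operator with the potential concentrated on a periodic system of hypersurfaces, St. Petersburg Math. J. 13 (2002), 859--891.

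\bibitem{T73} L. E. Thomas, Time dependent approach to scattering from impurities in a crystal, Comm. Math. Phys. 33 (1973), 335--343.

\end{thebibliography}

\end{document}
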